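\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sInv}{\operatorname{sInv}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{infd}[theo]{Informal Discussion}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Krasner algebras that are Galois closed only on countable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $\bigcap$--closed Krasner algebra which has a copy on every
infinite set, but no copy on an uncountable set that is closed under
$\sInv\Aut$. It comes from a Fra\"iss\'e class with strong amalgamation whose
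limit is $L_{\infty\omega}$-equivalent to structures of all infinite
cardinalities, although no uncountable homogeneous structure has the same age.

For a second strong amalgamation class, every uncountable structure with the
given age has an abelian automorphism group. Here ``abelian'' cannot be replaced
by ``trivial''. Without strong amalgamation it can: there is a transitive
countable homogeneous structure which has uncountable
$L_{\infty\omega}$-equivalent structures, all of them rigid.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the problem. For a set $R$ of finitary relations on a base set $A$,
let $\Aut R$ be the group of permutations that map each member of $R$ onto
itself. For a set $G$ of permutations, let $\sInv G$ consist of the relations
that are mapped onto themselves by each member of $G$. Then $R$ is
\emph{Galois closed} if $R=\sInv\Aut R$.A Galois closed set is closed under first order definitions and under arbitrary
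intersections; that is, it is a \emph{$\bigcap$--closed Krasner algebra}. Which of
these algebras are isomorphic to a Galois closed algebra on a set of a given size?

On finite sets every Krasner algebra is Galois closed, by a theorem of Krasner
\cite{Kra}. A back and forth argument extends this to $\bigcap$--closed algebras
on countable sets \cite[Theorem 2.10]{BGS}. On $\omega_1$, B\"orner, Goldstern
and Shelah \cite{BGS} found a $\bigcap$--closed Krasner algebra which is not
Galois closed, although it is closed under all permutation invariant operations
of finite arity.

Their algebra consists of the definable relations of a rigid model of an
$\omega$-categorical theory. Such a theory also has strongly $\omega$-homogeneous
models in every infinite cardinality. So their algebra is isomorphic to a Galois
closed algebra on the same set, and the defect lies only in the way it is
represented. One may hope that this is always so.

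For algebras with countably many atoms in each arity, this is a basic question
about Fra\"iss\'e's construction. The atoms describe a Fra\"iss\'e class $\cK$. The
copies of the algebra correspond to the \emph{generic} structures for $\cK$, those
with the extension property, and the Galois closed copies correspond to the
homogeneous ones. Thus we ask:
\begin{quote}
\emph{If a Fra\"iss\'e class has uncountable generic structures, must it be the age
of an uncountable homogeneous structure?}
\end{quote}

The hypothesis is well understood. It holds if and only if the Fra\"iss\'e limit
has a non-surjective self-embedding (see Gao \cite{Gao}), and in particular
whenever $\cK$ has strong amalgamation. The conclusion is classical for finite
relational languages. It can also be reached by functorial constructions such as
those of Kubi\'s and Ma\v{s}ulovi\'c \cite{KM}. The general existence problem was
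studied by Barto\v{s} and Kubi\'s \cite{BK}, who gave a sufficient condition based
on amalgamation in the monoid of self-embeddings of the limit.

In the negative direction, particular uncountable generic structures are often
rigid \cite{BGS,Kos}, and the automorphism group of a substructure need not embed
into that of the limit \cite{KS}. To our knowledge, no class was known for which
the question itself has a negative answer.

The answer is \emph{no}, even for a class with strong amalgamation that has
generic structures of \emph{every} infinite cardinality. This is our main result,
Theorem~\ref{main}, and Section~3 is devoted to its proof. In other words, a
complete sentence of $L_{\omega_1\omega}$ can have arbitrarily large models and
yet no uncountable strongly $\omega$-homogeneous model. The same construction
gives a strong amalgamation class for which all uncountable structures have
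abelian automorphism groups.

The obstruction involves two automorphisms, and Section~4 shows that this is
unavoidable. In every strong amalgamation class, any one finite partial
automorphism extends to an automorphism of some uncountable generic structure.
Finally, in Section~5, we drop strong amalgamation and obtain the extreme case:
uncountable generic structures exist, and every one of them is rigid. All results
are theorems of ZFC.

\section{Preliminaries}

\subsection*{Notation}

All structures are relational and have a countable language. The \emph{type} of a
tuple is its quantifier free type. A \emph{partial automorphism} is an isomorphism
between substructures. A structure is \emph{homogeneous} if every finite partial
automorphism extends to an automorphism, and \emph{rigid} if the identity is its
only automorphism. Its \emph{age} is the class of finite structures that embed into
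it. For the standard model theory used here see \cite{Hod}.

\subsection*{Generic structures}

A \emph{Fra\"iss\'e class} is the age of a countably infinite homogeneous structure,
its \emph{limit}. By Fra\"iss\'e's theorem, a class $\cK$ of finite structures is a
Fra\"iss\'e class if it has countably many isomorphism types, has arbitrarily large
members, is closed under isomorphisms and substructures, and has the amalgamation
property (over the empty structure as well).

The class has \emph{strong amalgamation} if the following holds. Whenever
$B_1,B_2\in\cK$ induce the same structure on $B_1\cap B_2$, some member of $\cK$ with
universe $B_1\cup B_2$ has both as substructures.

\begin{defi}
Let $\cK$ be a Fra\"iss\'e class. A \emph{$\cK$-structure} is a structure whose finite
substructures belong to $\cK$. A $\cK$-structure $N$ is \emph{generic} if, for all
$A\sub B$ in $\cK$, every embedding of $A$ into $N$ extends to an embedding of $B$.
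\end{defi}

It suffices to check this when $B\setminus A$ is a single point. The finite partial
isomorphisms between two generic structures form a back and forth system. Hence
the generic structures are exactly the structures that are
$L_{\infty\omega}$-equivalent to the limit, and they are the models of one sentence
of $L_{\omega_1\omega}$. Every homogeneous structure with age $\cK$ is generic. The
next lemma is folklore.

\begin{lemma}\label{chain}
If the limit $M$ of $\cK$ has a proper generic substructure, then $\cK$ has a generic
structure of cardinality $\aleph_1$. This applies whenever $\cK$ has strong
amalgamation.
\end{lemma}

\begin{proof}
Every countable generic structure is isomorphic to $M$, so it has a proper countable
generic extension. Unions of chains of generic structures are generic. Now take a
continuous chain of length $\omega_1$. Under strong amalgamation each one-point
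extension of a finite set is realized infinitely often in $M$, so $M$ stays generic
when a point is removed.
\end{proof}

\subsection*{Krasner algebras and their isomorphisms}

We use the terminology of \cite{BGS}. A \emph{logical operation} is an operation on
relations given by a first order formula. A \emph{Krasner algebra} on $A$ is a set of
finitary relations on $A$ that is closed under the logical operations. It is
\emph{$\bigcap$--closed} if it contains the intersection of any family of its
$m$-ary members, for each $m$. An \emph{isomorphism} of Krasner algebras, possibly on
different base sets, is an arity preserving bijection that commutes with the
logical operations.

For a generic structure $N$, let $R(N)$ be the set of all finitary relations
$\varrho$ on $N$ such that membership of a tuple in $\varrho$ depends only on its type.

\begin{lemma}\label{dict}
Let $N$ be generic for $\cK$.
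\begin{enumerate}
\item $R(N)$ is a $\bigcap$--closed Krasner algebra, and $\Aut R(N)=\Aut N$. It is
Galois closed if and only if $N$ is homogeneous.
\item The $\bigcap$--closed Krasner algebras isomorphic to $R(N)$ are exactly the
algebras $R(N')$ with $N'$ generic for $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
A member of $R(N)$ is given by a set of types. By back and forth, a logical
operation applied to such relations yields another one, and the resulting set of
types is the same in all generic structures. So $R(N)$ is a Krasner algebra, and
$R(N)\cong R(N')$ for every generic $N'$. Clearly $R(N)$ is $\bigcap$--closed and has
the same automorphisms as $N$. Since $\sInv\Aut N$ consists of the unions of orbits,
it equals $R(N)$ exactly when the tuples of each type form one orbit.

Conversely, let $\Phi:R(N)\to R'$ be an isomorphism, where $R'$ is $\bigcap$--closed on
$A'$. Define a structure $N'$ on $A'$ by applying $\Phi$ to the basic relations of $N$.
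The $m$-ary atoms of $R'$ partition $(A')^m$, because the intersection of all members
containing a given tuple is an atom. They are the images of the atoms of $R(N)$,
which correspond to the types realized in $N$.

The map $\Phi$ sends the set defined by an atomic formula in $N$ to the set defined by
it in $N'$. So the image of the atom of a type $p$ is the set of tuples of type $p$ in
$N'$. Thus $N'$ has age $\cK$, and $R'=R(N')$. The extension property says that certain
atoms are projections of others, and this is preserved by $\Phi$.
\end{proof}

\subsection*{Trees}

A \emph{tree} is a nonempty connected graph without cycles, possibly infinite. Each
edge carries an orientation, which isomorphisms must respect. Its only purpose is to
ensure that no automorphism interchanges the ends of an edge; paths ignore it.

A \emph{subtree} is a nonempty connected set of vertices. Removing an edge leaves two
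\emph{half-trees}. The edge \emph{separates} subtrees $S$ and $S'$ if they lie in different
half-trees. The number of separating edges is the distance $d(S,S')$.

We use two elementary facts. Finitely many pairwise intersecting subtrees have a
common vertex. Any two half-trees of a tree are nested, or are disjoint, or have
disjoint complements.

\section{A construction with trees}

The construction is designed so that the following lemma applies. It is a finite
version of the familiar fact that a group which translates a line acts on it through
an abelian quotient; compare \cite{Ser,CM}.

\begin{lemma}\label{guide}
Let a group $G$ act on a tree. Let $S$ and $S'$ be subtrees that are separated by
exactly one edge $\eps$. Let $g_1,g_2\in G$ and $F=\{1,g_1,g_2,g_1g_2,g_2g_1\}$. If
\[
d(gS,hS)=d(gS',hS')\qquad\text{for all }g,h\in F,
\]
then $g_1g_2\eps=g_2g_1\eps$.
\end{lemma}

\begin{proof}
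Let $p\in S$ and $q\in S'$ be the ends of $\eps$, and let $H$ be the half-tree of $\eps$
containing $q$. Then $S'\sub H$, and $S$ lies in the complement of $H$.

Let $g,h\in F$. The half-trees $gH$ and $hH$ are not complementary, since otherwise
$h^{-1}g$ would interchange $p$ and $q$. Suppose that they are disjoint. Then
$g\eps\ne h\eps$, and the shortest path from $gS'$ to $hS'$ has the form
$gq,gp,\dots,hp,hq$. So
\[
d(gS',hS')=d(gp,hp)+2>d(gS,hS),
\]
a contradiction. Exchanging the roles of $S$ and $S'$, we see that their complements are
not disjoint either. Hence the half-trees $gH$, $g\in F$, form a chain under inclusion.

If $gH\supseteq hH$, put $t(g,h)=d(gp,hp)$ and $t(h,g)=-t(g,h)$. When the inclusion is
proper, $hp\in gH$ and $gp\notin gH$. So $t(g,h)=0$ implies $gH=hH$. If
$gH\supseteq hH\supseteq kH$, then the path from $gp$ to $kp$ passes through $hp$. It follows
that $t(g,k)=t(g,h)+t(h,k)$ for all $g,h,k\in F$.

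Applying $g_1$ gives $t(g_1,g_1g_2)=t(1,g_2)$, and applying $g_2$ gives
$t(g_2,g_2g_1)=t(1,g_1)$. Therefore
\[
t(1,g_1g_2)=t(1,g_1)+t(1,g_2)=t(1,g_2g_1).
\]
Thus $t(g_2g_1,g_1g_2)=0$, so $g_1g_2H=g_2g_1H$.
\end{proof}

\begin{infd}
Uncountability will be used only once, through the pigeonhole principle. Given
finitely many automorphisms, there are two points which they move in the same way, as
far as types can tell.

We arrange that two such points determine subtrees at distance one, in a tree on
which the automorphism group acts. By Lemma~\ref{guide} a commutator then fixes an
edge. We prevent this by putting a label on the edge which the commutator does not
preserve.

The subtrees cannot all be taken in one tree. So we use countably many trees, and
the pairs that arise in an amalgamation are separated in trees that have not been used
before.

Arbitrarily large models contain infinite indiscernible sequences, whose members
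cannot be separated in this way. To allow them, we add a graph that is given only up
to complementation. We then ask for separation only where an edge is compared with a
non-edge. Large models can be built by favouring non-edges, but a homogeneous model
has an automorphism that exchanges edges and non-edges.
\end{infd}

\begin{defi}
A \emph{tree system} $\bT$ over a set $X$ consists of
\begin{itemize}
\item a tree $T$,
\item a subtree $S_x$ for each $x\in X^4$,
\item a \emph{label} $\ell(\eps)\sub X$ for each edge $\eps$ of $T$.
\end{itemize}
It is \emph{trivial} if $T$ has only one vertex. An edge \emph{separates} $x$ and $y$ if it
separates $S_x$ and $S_y$. For $Y\sub X$, an edge is \emph{$Y$-essential} if it separates two
members of $Y^4$.

Let $\bT'$ be a tree system over $X'$ and $f:X\to X'$ a bijection. An \emph{isomorphism along
$f$} is an isomorphism $\varphi:T\to T'$ with $\varphi[S_x]=S'_{f(x)}$ and
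$\ell'(\varphi\eps)=f[\ell(\eps)]$. Two systems over the same set \emph{agree} if they are
isomorphic along the identity.
\end{defi}

\begin{lemma}\label{ess}
Let $\bT$ be a tree system over $X$, let $Y\sub X$, and assume that there is a $Y$-essential
edge.
\begin{enumerate}
\item The $Y$-essential edges are the edges of a subtree $T_Y$, and $T_Y$ meets $S_x$ for every
$x\in Y^4$.
\item If $Y$ is finite, then $T_Y$ is finite, and for each leaf $v$ of $T_Y$ there is $x\in Y^4$
with $S_x\cap T_Y=\{v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each half-tree of a $Y$-essential edge contains some $S_x$ with $x\in Y^4$. If $\eps$ lies
between two essential edges, apply this to their half-trees facing away from $\eps$. It
follows that $\eps$ is essential. So the essential edges span a subtree $T_Y$.

Suppose that $S_x$ misses $T_Y$, where $x\in Y^4$. Let $\eps$ be the edge that joins $T_Y$ to the
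component of $T\setminus T_Y$ containing $S_x$. Take an edge of $T_Y$. Its half-tree facing away
from $\eps$ contains some $S_y$ with $y\in Y^4$, and $\eps$ separates $x$ and $y$. This is impossible,
since $\eps$ is not an edge of $T_Y$.

For (2), any two subtrees are separated by only finitely many edges. The half-tree cut
off by the edge at a leaf $v$ of $T_Y$ contains some $S_x$ with $x\in Y^4$, and then
$S_x\cap T_Y=\{v\}$.
\end{proof}

The \emph{restriction} $\bT|Y$ is the system over $Y$ with tree $T_Y$, subtrees $S_x\cap T_Y$ and
labels $\ell(\eps)\cap Y$. If there is no $Y$-essential edge, $\bT|Y$ is the trivial system.

Two members of $Y^4$ are separated by the same edges in $\bT$ and in $\bT|Y$. Hence
$(\bT|Y)|Z=\bT|Z$ for $Z\sub Y$. An isomorphism of finite trees is determined by its values on the
leaves. So Lemma~\ref{ess}(2) gives:
\begin{itemize}
\item[$(*)$] Along a given bijection of finite sets, there is at most one isomorphism between
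two restrictions.
\end{itemize}

The next lemma amalgamates tree systems.

\begin{lemma}\label{glue}
Let $\bT$ be a tree system over $X$. For $i\in I$ let $\bT^i$ be a tree system over a finite set
$B_i$, and put $A_i=B_i\cap X$. Assume that the sets $B_i\setminus X$ are pairwise disjoint, and that
$\bT^i|A_i$ agrees with $\bT|A_i$ for each $i$.

Then there is a tree system $\bT^*$ over $X\cup\bigcup_iB_i$ such that $\bT^*|X$ agrees with $\bT|X$, and
$\bT^*|B_i$ agrees with $\bT^i|B_i$ for each $i$. If $\bT$ and all $\bT^i$ are trivial, so is $\bT^*$.
\end{lemma}

\begin{proof}
If $\bT|A_i$ is nontrivial, let $C_i=T_{A_i}$, and identify it with the corresponding subtree of
$T^i$. Otherwise the subtrees $S_x$, $x\in A_i^4$, have a common vertex, and so do the subtrees
$S^i_x$. Identify two such vertices, and let $C_i$ consist of the resulting vertex. In both cases,
\[
S_x\cap C_i=S^i_x\cap C_i\neq\emptyset\quad(x\in A_i^4),\qquad
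\ell(\eps)\cap A_i=\ell^i(\eps)\cap A_i\quad(\eps\text{ an edge of }C_i).
\]
Let $T^*$ be the tree obtained by attaching each $T^i$ to $T$ along $C_i$. Put
\[
S^*_x=\begin{cases}
S_x\cup\bigcup\{S^i_x : x\in A_i^4\}&\text{if }x\in X^4,\\
S^i_x&\text{if }x\in B_i^4\setminus X^4,\\
T^*&\text{otherwise.}
\end{cases}
\]
Let $\ell^*(\eps)$ be the union of the labels that $\eps$ has in those of the trees $T$, $T^i$ which
contain it.

By the displayed equalities, each $S^*_x$ is a subtree. Moreover $S^*_x\cap T=S_x$ for $x\in X^4$, and
$\ell^*(\eps)\cap X=\ell(\eps)$ for the edges of $T$. All $S^*_x$ with $x\in X^4$ meet $T$, so no edge outside
$T$ is $X$-essential. Thus $\bT^*|X$ agrees with $\bT|X$.

Likewise $S^*_x\cap T^i=S^i_x$ for $x\in B_i^4$, and $\ell^*(\eps)\cap B_i=\ell^i(\eps)$ for the edges of $T^i$. Here
we use that $T^i\cap T^j=C_i\cap C_j$ and $B_i\cap B_j=A_i\cap A_j$ for $i\ne j$. The same argument now applies
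to $B_i$.
\end{proof}

\begin{defi}
A \emph{layered set} is a set $X$ together with a graph on $X$, given only up to complementation,
and tree systems $\bT_n$ $(n\in\omega)$ over $X$. We require that for each finite $Y\sub X$ only
finitely many of the restrictions $\bT_n|Y$ are nontrivial. The level $n$ is \emph{used} if $\bT_n|X$
is nontrivial.

Subsets of $X$ become layered sets by restriction. A bijection $f:X\to X'$ is an
\emph{isomorphism} of layered sets if it maps the graph to the graph or to its complement, and
$\bT_n|X$ is isomorphic to $\bT'_n|X'$ along $f$ for every $n$.
\end{defi}

We regard layered sets as relational structures. Let $\cL$ have one $m$-ary symbol for each
layered set on $\{1,\dots,m\}$, where two of these are identified if the identity is an
isomorphism between them. This language is countable. The symbol holds of $(a_1,\dots,a_m)$
if $i\mapsto a_i$ is an isomorphism onto the layered set $\{a_1,\dots,a_m\}$. For finite layered sets,
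isomorphisms and substructures in the sense of $\cL$ are the isomorphisms and restrictions
defined above.

\begin{lemma}\label{limit}
Let $N$ be an $\cL$-structure whose finite substructures come from layered sets. Then $N$ comes
from a layered set with the following properties. Every automorphism of $N$ preserves or
complements the graph. For each $n$, the group $\Aut N$ acts on the tree of $\bT_n$, and
$gS_x=S_{gx}$ and $\ell(g\eps)=g[\ell(\eps)]$ for all $g\in\Aut N$.
\end{lemma}

\begin{proof}
Whether two pairs are of the same kind, both edges or both non-edges, is determined by
their joint type. This gives an invariant equivalence relation with at most two classes on
the two-element subsets of $N$, that is, a graph up to complementation.

Fix $n$. For finite $Y\sub N$ let $\bT^Y$ be the restriction to $Y$ at level $n$, as given by the type
of $Y$. If all $\bT^Y$ are trivial, let $\bT_n$ be trivial. Otherwise the sets $Y$ with $\bT^Y$ nontrivial
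form a directed family. For $Y\sub Y'$ in this family, identify $\bT^Y$ with $\bT^{Y'}|Y$. By $(*)$ these
identifications are compatible. Taking unions of the trees, the subtrees and the labels gives
a system $\bT_n$ with $\bT_n|Y=\bT^Y$ for all finite $Y$.

An automorphism $g$ of $N$ induces isomorphisms $\bT^Y\to\bT^{g[Y]}$ along $g$. By $(*)$ they are compatible
with each other and with composition. Their union defines the action.
\end{proof}

We can now define the two classes.

\begin{defi}
Let $x=(z,z',a,a')$ and $y=(z,z',b,b')$ be quadruples from a layered set. The pair $(x,y)$ is
\emph{$0$-critical} if $z\ne z'$, $a\ne b$ and $a'\ne b'$. It is \emph{$1$-critical} if, in addition, exactly one
of $\{a,b\}$ and $\{a',b'\}$ is an edge of the graph.

A \emph{wall} for $(x,y)$ is an edge $\eps$ in one of the systems $\bT_n$ such that
\begin{enumerate}
\item $\eps$ is the only edge of that system which separates $x$ and $y$, and
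\item $\ell(\eps)$ contains exactly one of $z$ and $z'$.
\end{enumerate}
For $j=0,1$, let $\cK_j$ be the class of finite layered sets in which every $j$-critical pair has a
wall.
\end{defi}

Being $j$-critical and having a wall are symmetric in $x$ and $y$. Both depend only on the type of
$(x,y)$. In particular, $\cK_j$ is closed under substructures.

The following lemma supplies the walls that are missing after an amalgamation.

\begin{lemma}\label{walls}
Let $j\in\{0,1\}$. Let $X^*=X\cup\bigcup_{i\in I}B_i$ be a layered set that uses only finitely many levels.
Assume that
\begin{enumerate}
\item the $B_i$ have bounded finite size, and the sets $B_i\setminus X$ are pairwise disjoint;
\item every $j$-critical pair that lies within $X$, or within one $B_i$, has a wall;
\item $(X^*)^4$ has a colouring with finitely many colours in which the two members of each
$j$-critical pair have different colours.
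\end{enumerate}
Then we can redefine finitely many unused levels so that every $j$-critical pair has a wall,
without changing the layered sets induced on $X$ and on the $B_i$.
\end{lemma}

\begin{proof}
Call a $j$-critical pair \emph{new} if it lies neither within $X$ nor within any $B_i$. A quadruple
outside $X^4$ belongs to at most one $B_i^4$, and these sets have bounded size. So we can partition
$(X^*)^4\setminus X^4$ into finitely many monochromatic sets $D$, each of which contains at most one
member of each $B_i^4$.

Assign a different unused level to each $D$, and define the system at that level as follows.
The tree is a star with centre $r$ and a leaf $v_x$ for each $x\in D$, with edges oriented away from
$r$. The label of the edge $rv_x$ is the singleton of the first entry of $x$. The subtrees are
\begin{align*}
S_x&=\{v_x\}&&\text{for }x\in D,\\
S_y&=\{r\}\cup\{v_x : x\in D,\ (x,y)\text{ is not a new $j$-critical pair}\}&&\text{for }y\notin D.
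\end{align*}

The restriction to $X$ is trivial, because $r\in S_y$ for all $y\in X^4$. The same holds for $B_i$ if
$D\cap B_i^4=\emptyset$. If $D\cap B_i^4=\{x\}$, then $v_x\in S_y$ for all $y\in B_i^4$, and again the restriction is
trivial.

Finally, let $(x,y)$ be new. By symmetry we may assume $x\notin X^4$, so $x$ lies in one of the sets $D$.
By (3), $y\notin D$. Then $rv_x$ is a wall for $(x,y)$.
\end{proof}

\begin{lemma}\label{sap}
$\cK_0$ and $\cK_1$ are Fra\"iss\'e classes with strong amalgamation.
\end{lemma}

\begin{proof}
Both classes are closed under substructures, have countably many isomorphism types and
contain one-point structures. Let $X,B\in\cK_j$ induce the same structure on $X\cap B$.
Complementing one graph if necessary, we may assume that the two graphs coincide on $X\cap B$.
Take their union.

Apply Lemma~\ref{glue} at each level, using trivial systems at the levels used by neither $X$
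nor $B$. Then apply Lemma~\ref{walls}, giving each quadruple its own colour. The result is a
strong amalgam in $\cK_j$. Repeated amalgamation over the empty set gives arbitrarily large
members.
\end{proof}

\begin{lemma}\label{large}
$\cK_1$ has a generic structure of every infinite cardinality $\kappa$.
\end{lemma}

\begin{proof}
We construct a chain of layered sets $X_0\sub X_1\sub\cdots$ of cardinality $\kappa$. Each $X_s$ will use
only finitely many levels and have walls for all its $1$-critical pairs. We also fix one of the
two complementary graphs on $X_s$, and this graph will have finite chromatic number.

Let $X_0$ have no edges and only trivial systems. It has no $1$-critical pairs.

List the isomorphism types of pairs $A\sub B$ in $\cK_1$ with $|B\setminus A|=1$ in a sequence in which each
occurs infinitely often. Let $A\sub B$ be the pair at position $s$. For every embedding $f:A\to X_s$
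take a new point $b_f$, and make $B_f=f[A]\cup\{b_f\}$ a copy of $B$ by extending $f$. Let $X_{s+1}$ be the
union of $X_s$ and all $B_f$. It has cardinality $\kappa$.

On $B_f$ choose the graph so that it coincides with the graph of $X_s$ on $f[A]$, and add no further
edges. No two new points are adjacent, so the chromatic number grows by at most one. Define
the tree systems by Lemma~\ref{glue}, taking trivial systems at the levels used by neither $X_s$
nor $B$. Only finitely many levels are used.

Fix a proper colouring of the graph on $X_{s+1}$ with finitely many colours. Colour each
quadruple by the sequence of the colours of its entries. In a $1$-critical pair one of $\{a,b\}$,
$\{a',b'\}$ is an edge, so the two quadruples get different colours. Now Lemma~\ref{walls}
provides the missing walls, and completes the definition of $X_{s+1}$.

The union of the chain is a $\cK_1$-structure of cardinality $\kappa$. Every embedding of a finite
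structure into it has its image in some $X_s$, so the union is generic.
\end{proof}

It remains to look at the automorphisms.

\begin{lemma}\label{abel}
Let $N$ be an uncountable $\cK_j$-structure. If $j=1$, assume that some automorphism of $N$
complements the graph. Then $\Aut N$ is abelian.
\end{lemma}

\begin{proof}
We use the layered set and the actions given by Lemma~\ref{limit}. If $j=1$, let $\sigma$ be an
automorphism that complements the graph. If $j=0$, let $\sigma$ be the identity.

Suppose that $g_1,g_2\in\Aut N$ do not commute. Put $c=(g_2g_1)^{-1}g_1g_2$, and choose $z$ with $cz\ne z$.
Let $F$ be as in Lemma~\ref{guide}. For $a\in N$ put
\[
x(a)=(z,\,cz,\,a,\,\sigma a).
\]
Only countably many types are realized in $N$. So there are $a\ne b$ such that the tuples
$(gx(a))_{g\in F}$ and $(gx(b))_{g\in F}$ have the same type.

Put $x=x(a)$ and $y=x(b)$. The pair $(x,y)$ is $0$-critical. If $j=1$, it is $1$-critical by the choice
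of $\sigma$. So it has a wall $\eps$ at some level $n$.

At this level, the distance between two subtrees $S_u$ and $S_v$ is determined by the type of
$(u,v)$. Therefore
\[
d(gS_x,hS_x)=d(S_{gx},S_{hx})=d(S_{gy},S_{hy})=d(gS_y,hS_y)\qquad(g,h\in F).
\]
By Lemma~\ref{guide}, $c\eps=\eps$. Hence $c[\ell(\eps)]=\ell(\eps)$. But $\ell(\eps)$ contains exactly one of $z$ and
$cz$, a contradiction.
\end{proof}

We have now collected everything that is needed for the main result.

\begin{theo}\label{main}
The classes $\cK_0$ and $\cK_1$ are Fra\"iss\'e classes with strong amalgamation. Neither is the age
of an uncountable homogeneous structure. Moreover:
\begin{enumerate}
\item $\cK_0$ has a generic structure of cardinality $\aleph_1$, and every uncountable $\cK_0$-structure has
an abelian automorphism group.
\item $\cK_1$ has generic structures of all infinite cardinalities.
\item There is a Galois closed set $R$ of relations on a countable set with the following
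property. Every infinite set carries a $\bigcap$--closed Krasner algebra isomorphic to $R$, but no
uncountable set carries a Galois closed one.
\end{enumerate}
\end{theo}

\begin{proof}
The first sentence, (1) and (2) are contained in Lemmas \ref{chain}, \ref{sap}, \ref{large} and
\ref{abel}.

Suppose that $N$ is uncountable and homogeneous with age $\cK_j$. By strong amalgamation there are
distinct points $a,a',a''$ such that $a$ and $a'$ have the same type, and $(a,a')$ and $(a,a'')$ have the
same type. Choose automorphisms $g,h$ with $ga=a'$, $ha=a$ and $ha'=a''$. Then $hga\ne gha$, so $\Aut N$ is
not abelian. For $j=0$ this contradicts Lemma~\ref{abel}.

Let $j=1$. Take three points $u,v,w$ with the single edge $\{u,v\}$ and with trivial systems. Apply
Lemma~\ref{walls} to $X=\{u,v\}$ and $B=\{u,w\}$. This gives a member of $\cK_1$, which we may regard as a
substructure of $N$. The pairs $(u,v)$ and $(u,w)$ have the same type, since a two-element set does
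not distinguish a graph from its complement. An automorphism that maps the first pair to the
second must complement the graph. Again Lemma~\ref{abel} gives a contradiction.

For (3), take $R=R(M)$, where $M$ is the limit of $\cK_1$, and use Lemma~\ref{dict}.
\end{proof}

\begin{rema}
Statements (1) and (2) cannot hold for the same class. If there are generic structures of all
infinite cardinalities, Morley's theorem \cite{Mor} yields generic Ehrenfeucht--Mostowski models
over every infinite linear order. Their automorphism groups contain that of the order.
\end{rema}

\section{An existence theorem for single automorphisms}

Lemma~\ref{guide} is concerned with two automorphisms. We now show that under strong
amalgamation one automorphism never causes trouble. The point is that a finite structure can be
duplicated together with a partial automorphism. We make the duplicates one step of the
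automorphism at a time.

\begin{lemma}\label{dup}
Let $\cK$ be a Fra\"iss\'e class with strong amalgamation. Let $U\cup X\in\cK$, where $U\cap X=\emptyset$. Let $s$
be a partial automorphism of $U\cup X$ that maps points of $U$ to $U$ and points of $X$ to $X$, and has
no cycle in $X$. Let $(U\cup X',s')$ be a copy of $(U\cup X,s)$ over $U$, with $X'$ disjoint from $X$.

Then $U\cup X\cup X'$ carries a structure from $\cK$ which has $U\cup X$ and $U\cup X'$ as substructures, and
of which $s\cup s'$ is a partial automorphism.
\end{lemma}

\begin{proof}
By strong amalgamation, a finite partial automorphism can be extended by adjoining a \emph{new}
point as the image, or the preimage, of a point that has none. Repeating this, we extend $s$ to an
automorphism $g$ of a $\cK$-structure $Z\cup W$. Here $Z\supseteq U$ and $W\supseteq X$ are disjoint and
$g$-invariant. No cycles are created, so all orbits in $W$ are infinite. Choose $h:W\to\mathbb Z$ with
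$h(gu)=h(u)+1$.

Let $W'\supseteq X'$ be a disjoint copy of $W$, in which $X'$ corresponds to $X$. Copy $g$ and $h$ to $W'$, and
put $Y=Z\cup W\cup W'$. The \emph{width} of a finite set $F\sub Y$ is
\[
\max\{h(u)-h(v) : u\in F\cap W,\ v\in F\cap W'\},
\]
where $\max\emptyset=-\infty$. It is invariant under $g$.

The map $Y\to Z\cup W$ that identifies $W'$ with $W$ is injective on every set of negative width. By
pulling back, such a set receives a structure from $\cK$, which we call its \emph{folded} structure.

We prove the following by induction on $w\ge-1$. \emph{Let $\cF$ be a finite family of finite subsets of
$Y$ of width at most $w$. Then structures from $\cK$ can be assigned to the sets $g^kF$
$(F\in\cF,\ k\in\mathbb Z)$ in such a way that}
\begin{enumerate}
\item[(a)] \emph{$g$ is an isomorphism from $g^kF$ to $g^{k+1}F$;}
\item[(b)] \emph{any two of these structures coincide on the intersection of their universes;}
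\item[(c)] \emph{they induce the folded structure on every subset of negative width.}
\end{enumerate}

For $w=-1$ take the folded structures. Let $w\ge0$, and assume that some member of $\cF$ has width
$w$. Replacing members by translates, we may assume that on each member of width exactly $w$, the
maximum of $h$ on its part in $W$ is $w$, and the minimum of $h$ on its part in $W'$ is $0$. Let $F^*$ be
the union of these members, and put
\[
F_1=F^*\setminus\{u\in W : h(u)=w\},\qquad F_2=F^*\setminus\{v\in W' : h(v)=0\}.
\]
Then $F^*=F_1\cup F_2$, and both $F_1$ and $F_2$ have width less than $w$. Every subset of $F^*$ of width less
than $w$ is contained in one of them.

Apply the induction hypothesis to $F_1$, $F_2$ and the members of $\cF$ of width less than $w$. Give $F^*$ a
structure by strongly amalgamating $F_1$ and $F_2$. Transport it to the sets $g^kF^*$, which are pairwise
distinct.

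Two different translates of $F^*$ meet in a set of width less than $w$. On every subset of width less
than $w$, a translate of $F^*$ induces the structure provided by the induction hypothesis. So (a)--(c)
continue to hold. Restricting from $F^*$ to the members of $\cF$ completes the induction.

Now take $\cF=\{F\}$ with $F=U\cup X\cup X'$. By (c), $U\cup X$ and $U\cup X'$ are substructures of $F$. By (a) and
(b), the restriction of $g$ to $F\cap g^{-1}F$ is a partial automorphism of $F$. It extends $s\cup s'$.
\end{proof}

To pass from duplication to an uncountable model we use the standard combination of forcing and
absoluteness. Keisler's completeness theorem for $L_{\omega_1\omega}(Q)$ \cite{Kei} has the following
consequence. If a sentence of $L_{\omega_1\omega}$ has an uncountable model in some forcing extension, then
it has a model of cardinality $\aleph_1$.

\begin{theo}\label{single}
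Let $\cK$ be a Fra\"iss\'e class with strong amalgamation, and let $p$ be a partial automorphism of
$A_0\in\cK$. Then there is a generic structure $N\supseteq A_0$ of cardinality $\aleph_1$ with an automorphism that
extends $p$. In particular, $\cK$ has an uncountable generic structure that is not rigid.
\end{theo}

\begin{proof}
Divide $\omega_1$ into the \emph{blocks} $[\omega\alpha,\omega\alpha+\omega)$, and assume $A_0\sub\omega$. A \emph{condition} is a pair $(A,s)$
such that
\begin{itemize}
\item $A\in\cK$ extends $A_0$, and its universe is a subset of $\omega_1$;
\item $s\supseteq p$ is a partial automorphism of $A$ that moves points only within their blocks;
\item all cycles of $s$ lie in the block $\omega$.
\end{itemize}
Order the conditions by extension.

By strong amalgamation, any condition can be extended so as to contain a given ordinal, or to
realize a given one-point extension of one of its substructures. It can also be extended so that a
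given point lies in the domain and range of $s$: use new points of the same block, as in the proof
of Lemma~\ref{dup}. So the forcing adds a $\cK$-generic structure on the $\omega_1$ of the ground model,
together with an automorphism extending $p$.

We check the countable chain condition. Given uncountably many conditions, apply the
$\Delta$-system lemma to the finite sets of blocks that they meet, counting the block $\omega$ in each case.
There are only countably many possibilities for the part of a condition that lies in the blocks of
the root. There are also only countably many isomorphism types of conditions over that part. So two
of the conditions have the form $(U\cup X,s)$ and $(U\cup X',s')$ of Lemma~\ref{dup}, and that lemma gives a
common extension.

Thus $\omega_1$ is preserved, and the structure is uncountable in the extension. With a function symbol
for the automorphism and constants for $A_0$, the required properties form a sentence of
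$L_{\omega_1\omega}$. Keisler's theorem gives a model of cardinality $\aleph_1$ in the ground model.

For the last statement, let $p$ map a point to a different point of the same type.
\end{proof}

\section{An algebra whose uncountable copies are all rigid}

Theorem~\ref{single} fails without strong amalgamation. In our example the points are linearly
preordered and each point enumerates its predecessors, as in Knight's model \cite{Kni}. The
uncountable generic structures resemble long rays with an atlas; smooth structures on the long ray
are studied in \cite{Nyi}. We choose transition maps that are determined to the left of any point
by their germ at that point.

Put $\alpha(x)=x+1$ and $\beta(x)=(x+1)^3-1$. By a theorem of White \cite{Whi}, the permutations $x\mapsto x+1$
and $x\mapsto x^3$ of $\mathbb R$ freely generate a free group. Hence so do $\alpha$ and $\beta$. Define
\[
\tau(x)=\begin{cases}x&\text{if }x\le0,\\ \beta(x)&\text{if }x\ge0,\end{cases}
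\]
and let $\Lambda$ be the group of increasing homeomorphisms of $\mathbb R$ generated by $\alpha$ and $\tau$.

\begin{lemma}\label{germ}
If $\lambda\in\Lambda$ and $\delta\in\mathbb R$ is the limit of a strictly increasing sequence of fixed points of $\lambda$,
then $\lambda$ is the identity on $(-\infty,\delta]$.
\end{lemma}

\begin{proof}
First let $u\in\langle\alpha,\beta\rangle$. For each $x_0$ there is an odd $m$ such that $t\mapsto u(x_0+t^m)$ is real
analytic near $0$. This follows by induction on the length of $u$ as a word in translations, cubes and
cube roots: the real cube root of an analytic function of $t$ becomes analytic near $0$ when $t$ is
replaced by $t^3$. So if the fixed points of $u$ accumulate at $x_0$, then $u$ is the identity near $x_0$.
The set of such $x_0$ is therefore open and closed. If it is nonempty, $u$ is the identity.

Put $\tau_n=\alpha^n\tau\alpha^{-n}$ and $\beta_n=\alpha^n\beta\alpha^{-n}$. The $\beta_n$ freely generate a free group. Write
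\[
\lambda=\tau_{n_k}^{e_k}\cdots\tau_{n_1}^{e_1}\alpha^m\qquad(e_i=\pm1),
\]
and follow $\delta$ through this product. Call the factor $\tau_{n_i}^{e_i}$ \emph{active} if the argument it receives
is greater than $n_i$. An inactive factor is the identity on all numbers up to its argument. Since all
factors are increasing, deleting the inactive ones does not change $\lambda$ on $(-\infty,\delta]$.

Near its argument, an active factor coincides with $\beta_{n_i}^{e_i}$. So on an interval to the left of $\delta$,
$\lambda$ coincides with the element $u\in\langle\alpha,\beta\rangle$ obtained by deleting the inactive factors and writing $\beta$
for $\tau$. By the first paragraph, $u$ is the identity. By freeness, $m=0$ and the word formed by the
active factors cancels to the empty word. The lemma follows.
\end{proof}

\begin{defi}
Let $M$ be the countable set of restrictions of members of $\Lambda$ to $(-\infty,0]$. Let
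$P=\{s\in M : s(0)\le0\}$. For $\psi\in M$ and $s\in P$, the composite $\psi s$ belongs to $M$. We make $M$ a
structure with the binary relations
\[
\varrho_s=\{(\psi s,\psi) : \psi\in M\}\qquad(s\in P).
\]
Let $\cK_2$ be its age.
\end{defi}

If $\varphi,\psi\in M$ and $\varphi(0)\le\psi(0)$, then $\varphi=\psi s$ for exactly one $s\in P$.

\begin{theo}\label{rigid}
The structure $M$ is homogeneous, and $\Aut M$ is transitive. The class $\cK_2$ has a generic structure of
cardinality $\aleph_1$, and every uncountable generic structure for $\cK_2$ is rigid.

Consequently, the Galois closed algebra $R(M)$ has $\bigcap$--closed copies on uncountable sets, and the
Galois closure of each of these copies is the set of all finitary relations.
\end{theo}

\begin{proof}
The group $\Lambda$ acts transitively on $M$ by composition from the left, and it acts by automorphisms. Let
$p$ be a nonempty finite partial automorphism. Choose $\psi$ in its domain with $\psi(0)$ maximal, and choose
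$\lambda\in\Lambda$ with $\lambda\psi=p(\psi)$. Every member of the domain has the form $\psi s$, and
$p(\psi s)=p(\psi)s=\lambda\psi s$. So $\lambda$ extends $p$, and $M$ is homogeneous.

Next we show that the proper substructure $M^-=\{\varphi\in M : \varphi(0)<0\}$ is generic. It is nonempty, and all
points have the same type. Let $A\sub M^-$ be finite and nonempty, and let $\psi\in M$. Let $x<0$ be the largest
value $\varphi(0)$ with $\varphi\in A$, and choose $\mu\in\Lambda$ with $\mu(0)=x$.

The maps $\lambda_k=\mu\tau^{-k}\mu^{-1}$ are the identity on $(-\infty,x]$, so they fix every member of $A$. For $y>x$ we
have $\lambda_k(y)\to x$ as $k\to\infty$. Thus, for large $k$, the point $\lambda_k\psi$ lies in $M^-$ and has the same type over
$A$ as $\psi$. So $M^-$ is generic, and Lemma~\ref{chain} gives a generic structure of cardinality $\aleph_1$.

Now let $N$ be any uncountable generic structure. The following facts pass from $M$ to $N$.
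\begin{itemize}
\item For $\psi\in N$ and $s\in P$ there is a unique point $\psi s$ with $(\psi s,\psi)\in\varrho_s$. We have $(\psi s)t=\psi(st)$,
and $\psi s=\psi t$ only if $s=t$.
\item Writing $\varphi\preceq\psi$ for $\varphi\in\psi P$ defines a total preorder. We have $\psi s\preceq\psi t$ if and only if $s(0)\le t(0)$.
\end{itemize}
In particular, each point has only countably many predecessors.

Let $g\in\Aut N$ and $\varphi\in N$. Choose countable initial segments $J_0\subsetneq J_1\subsetneq\cdots$ of $N$ with $\varphi\in J_0$ and
$g[J_n]=J_n$. Choose $\psi$ outside their union. Then $g\psi$ also lies outside it. Replacing $(g,\psi)$ by
$(g^{-1},g\psi)$ if necessary, we may assume that $g\psi=\psi s$ for some $s\in P$. Then $g(\psi t)=\psi(st)$ for all $t\in P$.

Each $J_n$ is contained in $\psi P$. Put
\[
D_n=\{t(0) : t\in P,\ \psi t\in J_n\},\qquad \delta_n=\sup D_n\le0.
\]
Since $g[J_n]=J_n$, we have $s[D_n]=D_n$, and hence $s(\delta_n)=\delta_n$. If $\psi t\in J_{n+1}\setminus J_n$ and
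$\psi t'\in J_{n+2}\setminus J_{n+1}$, then $\delta_n\le t(0)<t'(0)\le\delta_{n+2}$. So the $\delta_{2n}$ form a bounded, strictly increasing
sequence of fixed points of $s$.

By Lemma~\ref{germ}, $s$ is the identity on $(-\infty,\delta_0]$. Write $\varphi=\psi t$. The image of $t$ is contained in
$(-\infty,\delta_0]$, so $st=t$ and $g\varphi=\varphi$. As $\varphi$ was arbitrary, $N$ is rigid.

The last statement follows from Lemma~\ref{dict}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A.~Barto\v{s} and W.~Kubi\'s, \emph{Uncountable homogeneous structures},
arXiv:2411.17889.

\bibitem{BGS} F.~B\"orner, M.~Goldstern and S.~Shelah, \emph{Automorphisms and strongly invariant
relations}, arXiv:math/0309165.

\bibitem{CM} M.~Culler and J.~W.~Morgan, \emph{Group actions on $\mathbb R$-trees}, Proc. London Math.
Soc. (3) \textbf{55} (1987), 571--604.

\bibitem{Gao} S.~Gao, \emph{On automorphism groups of countable structures}, J. Symbolic Logic
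\textbf{63} (1998), 891--896.

\bibitem{Hod} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Kei} H.~J.~Keisler, \emph{Logic with the quantifier ``there exist uncountably many''},
Ann. Math. Logic \textbf{1} (1970), 1--93.

\bibitem{Kni} J.~F.~Knight, \emph{A complete $L_{\omega_1\omega}$-sentence characterizing $\aleph_1$},
J. Symbolic Logic \textbf{42} (1977), 59--62.

\bibitem{Kos} Z.~Kostana, \emph{Cohen-like first order structures}, arXiv:2009.03552.

\bibitem{Kra} M.~Krasner, \emph{Une g\'en\'eralisation de la notion de corps}, J. Math. Pures Appl.
\textbf{17} (1938), 367--385.

\bibitem{KM} W.~Kubi\'s and D.~Ma\v{s}ulovi\'c, \emph{Kat\v{e}tov functors}, Appl. Categ. Structures
\textbf{25} (2017), 569--602.

\bibitem{KS} W.~Kubi\'s and S.~Shelah, \emph{Homogeneous structures with non-universal automorphism
groups}, arXiv:1811.09650.

\bibitem{Mor} M.~Morley, \emph{Omitting classes of elements}, in: The Theory of Models,
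North-Holland, 1965, 265--273.

\bibitem{Nyi} P.~J.~Nyikos, \emph{Various smoothings of the long line and their tangent bundles},
Adv. Math. \textbf{93} (1992), 129--213.

\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Whi} S.~White, \emph{The group generated by $x\mapsto x+1$ and $x\mapsto x^p$ is free},
J. Algebra \textbf{118} (1988), 408--422.

\end{thebibliography}

\end{document}
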